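\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\del}{\partial}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The weighted positive mass theorem by truncation]{The weighted positive mass theorem by truncation and the Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
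We give a short proof of the weighted positive mass theorem of Law--Lopez--Santiago, including rigidity, which does not assume the usual positive mass theorem. We start from the fact that a closed manifold $T^n \# X$ has no metric of positive scalar curvature when $n \leq 7$ or $X$ is spin. The metric and weight are cut off on a large annulus, and the Poincar\'e inequality absorbs the error. This removes the density theorem, Lohkamp's deformation and all elliptic theory on noncompact manifolds from the argument. We also recover the positive mass theorem for smooth metric measure spaces, and correct its equality case at one value of the parameter.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The positive mass theorem turns a pointwise condition on scalar curvature into a sign for an invariant measured at infinity. Its Riemannian form is as follows; our conventions for asymptotically Euclidean (AE) manifolds and the ADM mass $\mass(g)$ are collected in \S\ref{subsec:AE}.

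\begin{theorem}[\cite{SY79a,SY79c,Witten}] \label{thm:PMT}
Let $(M^n,g)$, $n \geq 3$, be AE of order $\tau > \frac{n-2}{2}$, with $n \leq 7$ or $M$ spin. If its scalar curvature $R$ is nonnegative, then $\mass(g) \geq 0$, and $\mass(g) = 0$ exactly when $(M,g)$ is isometric to $(\R^n,\delta)$.
\end{theorem}

This paper concerns the extension of Theorem \ref{thm:PMT} to \emph{weighted manifolds} $(M^n,g,f)$, where $f \in \C^\infty(M)$. Scalar curvature and mass are then replaced by Perelman's weighted scalar curvature and the weighted mass of Baldauf and Ozuch \cite{BO}:
\begin{equation} \label{eq:weighted-mass}
R_f := R + 2\Delta f - |\nabla f|^2, \qquad
\mass_f(g) := \mass(g) + 2\lim_{\rho\to\infty} \int_{S_\rho} \langle \nabla f, \mathbf{n} \rangle e^{-f}\, dA.
\end{equation}
Weighted positive mass theorems were obtained with spinors in \cite{BO}, and with minimal hypersurfaces by Chu and Zhu \cite{CZ}. Law, Lopez and Santiago combined and strengthened them in the following statement.

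\begin{theorem}[{\cite[Theorem 1.3]{LLS}}] \label{thm:main}
Let $(M^n,g,f)$, $n \geq 3$, be a weighted manifold which is AE of order $\tau > \frac{n-2}{2}$, with $f \in \C^{2,\alpha}_{-\tau}(M)$ and $R_f \in L^1(M,g)$. Suppose that $n \leq 7$ or that $M$ is spin.
\begin{enumerate}[label=(\alph*)]
\item If $R_f \geq 0$, then $\mass_f(g) \geq 0$, and $\mass_f(g) = 0$ exactly when $f \equiv 0$ and $(M,g)$ is isometric to $(\R^n,\delta)$.
\item Statement (a) and Theorem \ref{thm:PMT} imply each other.
\item The inequality $\mass_f(g) \geq 0$ holds under the weaker assumption $R_f \geq -\frac{1}{n-1}|\nabla f|^2$.
\end{enumerate}
\end{theorem}

The proof in \cite{LLS} applies Theorem \ref{thm:PMT} to the metric $e^{-\frac{2f}{n-1}}g$. The later extensions by McCormick \cite{McC} and Oronzio \cite{Oronzio}, in which $\nabla f$ becomes a general vector field, are also conformal reductions to Theorem \ref{thm:PMT}. By part (b), such reductions leave the difficulty inside the theorem they quote. To see what this involves, recall the usual modern proof of Theorem \ref{thm:PMT} (see \cite[Chapter 3]{Lee}). It starts from a theorem of Schoen--Yau and Gromov--Lawson about closed manifolds.

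\begin{theorem}[\cite{SY79b,GL}] \label{thm:torus}
Let $X^n$, $n \geq 3$, be a closed connected manifold, with $n \leq 7$ or $X$ spin. Then $T^n \# X$ has no metric of positive scalar curvature.\footnote{This is usually stated for orientable $X$. Otherwise, pass to the orientation cover of $T^n \# X$, which has the form $T^n \# X'$ with $X'$ closed and orientable.}
\end{theorem}

From there, one reaches Theorem \ref{thm:main} in five steps.
\begin{enumerate}[label=(\roman*)]
\item The density theorem \cite{SY81} makes the end conformally flat and scalar-flat, keeping $R \geq 0$ and nearly preserving the mass.
\item If the mass is negative, Lohkamp's superharmonic deformation \cite{Lohkamp} makes the end exactly Euclidean, again keeping $R \geq 0$.
\item The end is closed up in a torus, and a conformal change contradicts Theorem \ref{thm:torus}.
\item If the mass is zero, two more conformal deformations of $M$ give $R = 0$ and $\Ric = 0$ \cite{SY79a}.
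\item The conformal change of \cite{LLS} introduces the weight.
\end{enumerate}
Steps (i) and (iv) require solving elliptic equations on $M$ and controlling the asymptotics of the solutions.

\subsection{A direct proof by truncation}

We deduce Theorem \ref{thm:main} directly from Theorem \ref{thm:torus}, with step (iii) as the only use of an elliptic equation. Set
\begin{equation} \label{eq:W}
\kappa := \frac{n-2}{n-1}, \qquad W := R + 2\Delta f - \kappa|\nabla f|^2 = R_f + \frac{1}{n-1}|\nabla f|^2,
\end{equation}
so that the hypothesis of part (c) reads $W \geq 0$.

The main observation is that \emph{the sign of the curvature need not be preserved when the end is flattened}. We simply cut off $(g,f)$ to $(\delta,0)$ across $\{\rho \leq |x| \leq 2\rho\}$. On this annulus, the new $W$ has size $\bigO(\rho^{-\tau-2})$ and integral $-\mass_f(g) + o(1)$. By the Poincar\'e inequality, the quadratic form of the conformal Laplacian is controlled from below by this integral, up to an error $\bigO(\rho^{n-2-2\tau})$. The standard assumption $\tau > \frac{n-2}{2}$ is just what makes the error tend to zero. This replaces (i) and (ii). The same estimate on a fixed compact set replaces both conformal deformations in (iv). The weight is carried along by a change of test function, so (v) is needed only for the equivalence in part (b).

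The saving is in the proof as a whole. A reader who grants Theorem \ref{thm:PMT} needs only step (v), which we do not claim to improve. We do not reprove Theorem \ref{thm:torus}, which rests on minimal hypersurfaces for $n \leq 7$ and on the index theorem for spin manifolds. In the spin case, Witten's method remains an alternative: it avoids index theory, but solves the Dirac equation on the noncompact manifold.

Several ingredients are borrowed. Closing the end in a torus is Lohkamp's idea \cite{Lohkamp}, and his reduction is the closest precedent for ours. The cutoff, and the fact that the total curvature of the transition annulus records the mass, come from the proof of the density theorem \cite{SY81,Lee}. Integral estimates for truncated metrics also appear in \cite{CLW}, where the positive mass theorem is an input. The use of the first eigenfunction is standard \cite{KW}. The Ricci perturbation is from \cite{SY79a}, and our way of estimating it is close to Kazdan's Neumann eigenvalue argument \cite{Kazdan} (see also \cite{Zhu}). Positive mass theorems whose hypothesis is the positivity of a quadratic form appear in \cite{ZZ} and, with weights, in \cite{BW}. What we have not found in the literature is the use of the uncorrected truncation on the closed manifold, for either the inequality or its equality case.

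\subsection{Smooth metric measure spaces}

A \emph{smooth metric measure space} (SMMS) is a weighted manifold together with a real parameter $m$. For $m \neq 0$ its scalar curvature is $R^m_f := R_f - \frac{1}{m}|\nabla f|^2$, and following \cite{LLS} its mass is $\mass_f(g)$. Our proof also gives the next result.

\begin{corollary} \label{cor:SMMS}
Let $(M^n,g,f)$ be as in Theorem \ref{thm:main}, and suppose $R^m_f \geq 0$ for some $m \in \R \setminus (1-n,0]$. Then $\mass_f(g) \geq 0$. For $m \neq 1-n$, equality holds exactly when $f \equiv 0$ and $(M,g)$ is isometric to $(\R^n,\delta)$. For $m = 1-n$, it holds exactly when $(M,e^{-\frac{2f}{n-1}}g)$ is isometric to $(\R^n,\delta)$.
\end{corollary}

This is \cite[Theorem 1.6]{LLS}, except that the equality case stated there includes $f \equiv 0$ also when $m = 1-n$. An example in Section \ref{sec:applications} shows that this conclusion fails at $m = 1-n$.

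\subsection*{Organization}

Section \ref{sec:PMT} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:applications} proves Corollary \ref{cor:SMMS} and comments on higher dimensions.

\section{Positivity of the weighted mass} \label{sec:PMT}

After fixing conventions in \S\ref{subsec:AE}, we prove two inequalities on compact manifolds in \S\ref{subsec:lemmas}. They are combined in \S\ref{subsec:truncation} into a lower bound for the weighted mass, from which Theorem \ref{thm:main} is deduced in \S\ref{subsec:proof}.

\subsection{Asymptotics and the mass as a flux} \label{subsec:AE}

Manifolds are connected, metrics and weights are smooth, and repeated indices are summed.

\begin{definition}
A complete manifold $(M^n,g)$ without boundary is \emph{AE of order $\tau > \frac{n-2}{2}$} if $R \in L^1(M,g)$ and the complement of a compact set has coordinates $x$, ranging over the exterior of a ball in $\R^n$, in which
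\begin{equation} \label{eq:g-decay}
\del^k(g_{ij} - \delta_{ij}) = \bigO(|x|^{-\tau-k}), \qquad k = 0,1,2.
\end{equation}
Its \emph{ADM mass} is
\[
\mass(g) := \lim_{\rho\to\infty} \int_{S_\rho} (\del_i g_{ij} - \del_j g_{ii})\mathbf{n}_j \, dA,
\]
where $S_\rho = \{|x| = \rho\}$ carries its Euclidean outward normal $\mathbf{n}$ and area element $dA$.
\end{definition}

The ADM mass exists and is independent of the coordinates \cite{Bartnik}. Of the weighted H\"older condition $f \in \C^{2,\alpha}_{-\tau}(M)$, we use only the bounds
\begin{equation} \label{eq:f-decay}
\del^k f = \bigO(|x|^{-\tau-k}), \qquad k = 0,1,2.
\end{equation}
The linear part of $R$ at $\delta$ is $\del_j(\del_i g_{ij} - \del_j g_{ii})$. Hence \eqref{eq:g-decay} and \eqref{eq:f-decay} give
\begin{equation} \label{eq:divergence}
W = \del_j U_j + \bigO(|x|^{-2\tau-2}), \qquad U_j := \del_i g_{ij} - \del_j g_{ii} + 2\del_j f,
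\end{equation}
with an error depending only on $n$, $\tau$ and the constants in those bounds. Under the hypotheses of Theorem \ref{thm:main}, both this error and $W$ are integrable, because $2\tau + 2 > n$. So the flux of $U$ through $S_\rho$ converges, and
\begin{equation} \label{eq:flux}
\mass_f(g) = \lim_{\rho\to\infty} \int_{S_\rho} U_j \mathbf{n}_j \, dA.
\end{equation}
Indeed, the integrands in \eqref{eq:weighted-mass} and \eqref{eq:flux} differ by $\bigO(\rho^{-2\tau-1}) = o(\rho^{1-n})$.

For large $\rho$ we use the compact connected regions
\[
M_\rho := M \setminus \{|x| > \rho\}, \qquad A_\rho := \{\rho \leq |x| \leq 2\rho\},
\]
and we write $\bar\psi(\rho)$ for the mean of a function $\psi$ over $S_\rho$ with respect to $dA$.

\subsection{Two inequalities on compact manifolds} \label{subsec:lemmas}

For a region $\Omega$ in any weighted $n$-manifold, define
\[
d\mu := e^{-\kappa f} d\vol_g, \qquad E_\Omega(\psi) := \int_\Omega \left( 2|\nabla\psi|^2 + W\psi^2 \right) d\mu.
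\]
The first lemma is the means by which Theorem \ref{thm:torus} enters.

\begin{lemma} \label{lem:closed}
Let $(N^n,g,f)$, $n \geq 3$, be a closed weighted manifold. If $N$ has no metric of positive scalar curvature, then $E_N(\psi) \leq 0$ for some smooth $\psi > 0$.
\end{lemma}

\begin{proof}
Let $L = -\frac{4}{\kappa}\Delta + R$ be the conformal Laplacian, and let $\varphi > 0$ be a first eigenfunction, with eigenvalue $\lambda$. The metric $\varphi^{\frac{4}{n-2}}g$ has scalar curvature $\varphi^{-\frac{n+2}{n-2}}L\varphi$, so $\lambda \leq 0$. Differentiating $u := e^{-\kappa f/2}$ twice gives
\begin{equation} \label{eq:Lu}
Lu = Wu.
\end{equation}
Put $\psi = \varphi/u$. Then $\varphi L\varphi = W\psi^2u^2 - \frac{4}{\kappa}\psi \dv(u^2\nabla\psi)$. Since $u^2 d\vol_g = d\mu$ and $\frac{4}{\kappa} > 2$,
\[
0 \geq \int_N \varphi L\varphi \, d\vol_g = \int_N \Big( \frac{4}{\kappa}|\nabla\psi|^2 + W\psi^2 \Big) d\mu \geq E_N(\psi). \qedhere
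\]
\end{proof}

Now let $\Omega$ be $M_\rho$ or $A_\rho$, with any metric and weight. Call $P > 0$ a \emph{Poincar\'e constant} for $\Omega$ if
\begin{equation} \label{eq:Poincare}
\int_\Omega \big(\psi - \bar\psi(\rho)\big)^2 d\mu \leq P \int_\Omega |\nabla\psi|^2 d\mu \qquad \text{for all } \psi \in \C^\infty(\Omega).
\end{equation}
Such a constant exists: subtract from $\psi$ its mean over $\Omega$, and apply the usual Poincar\'e and trace inequalities. Replacing $g$ and $\mu$ by uniformly equivalent ones changes $P$ by a bounded factor. The second lemma says that a small potential is felt, to first order, only through its integral.

\begin{lemma} \label{lem:absorb}
Let $P$ be a Poincar\'e constant for $\Omega$, and let $V \in \C^\infty(\Omega)$ satisfy $P|V| \leq 1$. Then for all $\psi \in \C^\infty(\Omega)$,
\[
\int_\Omega \left( 2|\nabla\psi|^2 + V\psi^2 \right) d\mu \geq \bar\psi(\rho)^2 \int_\Omega \left( V - PV^2 \right) d\mu.
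\]
\end{lemma}

\begin{proof}
Write $\psi = c + w$ with $c = \bar\psi(\rho)$. We have $2cVw \geq -Pc^2V^2 - w^2/P$ and $Vw^2 \geq -w^2/P$, so
\[
V\psi^2 \geq c^2(V - PV^2) - 2w^2/P.
\]
Integrate and apply \eqref{eq:Poincare}.
\end{proof}

\subsection{Truncating the end} \label{subsec:truncation}

The next proposition is the main step. It makes no assumption on the sign of the curvature.

\begin{proposition} \label{prop:energy}
Let $(M^n,g,f)$ be as in Theorem \ref{thm:main}. For each large $\rho$ there is $\psi_\rho \in \C^\infty(M_\rho)$ with $\bar\psi_\rho(\rho) = 1$, such that
\[
E_{M_\rho}(\psi_\rho) \leq \mass_f(g) + o(1) \qquad \text{as } \rho \to \infty.
\]
\end{proposition}

\begin{proof}
Fix a smooth $\chi : \R \to [0,1]$ equal to $1$ on $(-\infty,\frac54]$ and to $0$ on $[\frac74,\infty)$. Let $(g',f')$ equal $(g,f)$ on $M_\rho$, and elsewhere set
\[
g' = \delta + \chi(|x|/\rho)(g - \delta), \qquad f' = \chi(|x|/\rho) f.
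\]
Primes will indicate quantities computed from $(g',f')$. This pair satisfies \eqref{eq:g-decay} and \eqref{eq:f-decay} uniformly in $\rho$, and equals $(\delta,0)$ outside $M_{2\rho}$.

Discard the part of the end outside the cube $[-3\rho,3\rho]^n$ and identify opposite faces. We obtain a smooth closed weighted manifold $(N,g',f')$ with $N = T^n \# X$, where $X$ is $M_{2\rho}$ capped off by a ball. If $M$ is spin then so is $X$, since $S^{n-1}$ has a unique spin structure for $n \geq 3$. Theorem \ref{thm:torus} and Lemma \ref{lem:closed} give $\psi > 0$ with $E'_N(\psi) \leq 0$, which we scale so that $\bar\psi(\rho) = 1$. Since $W' = 0$ on $N \setminus M_{2\rho}$,
\begin{equation} \label{eq:split}
E_{M_\rho}(\psi) + E'_{A_\rho}(\psi) \leq 0.
\end{equation}

The annulus $A_\rho$ has volume $\bigO(\rho^n)$, and on it
\[
W' = \bigO(\rho^{-\tau-2}), \qquad d\mu' = (1 + \bigO(\rho^{-\tau}))\,dx.
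\]
By rescaling to a fixed Euclidean annulus, it has a Poincar\'e constant $P = C\rho^2$, with $C$ independent of $\rho$. Therefore
\[
P|W'| = \bigO(\rho^{-\tau}) = o(1), \qquad P\int_{A_\rho} (W')^2 d\mu' = \bigO(\rho^{n-2-2\tau}) = o(1).
\]
Moreover $U' = U$ on $S_\rho$ and $U' = 0$ on $S_{2\rho}$. By \eqref{eq:divergence}, the divergence theorem and \eqref{eq:flux},
\[
\int_{A_\rho} W' d\mu' = \int_{A_\rho} \del_j U'_j \, dx + \bigO(\rho^{n-2-2\tau}) = -\int_{S_\rho} U_j\mathbf{n}_j \, dA + o(1) = -\mass_f(g) + o(1).
\]
Lemma \ref{lem:absorb} with $V = W'$ now yields $E'_{A_\rho}(\psi) \geq -\mass_f(g) + o(1)$. By \eqref{eq:split}, we may take $\psi_\rho = \psi|_{M_\rho}$.
\end{proof}

\subsection{Positivity, rigidity and equivalence} \label{subsec:proof}

Proposition \ref{prop:energy} already shows that $W \geq 0$ implies $\mass_f(g) \geq 0$. For the equality case we need a criterion for strict inequality.

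\begin{lemma} \label{lem:strict}
Let $(M^n,g,f)$ be as in Theorem \ref{thm:main}, and let $P$ be a Poincar\'e constant for some $M_r$. Suppose that $W \geq 0$ outside $M_r$, and that $W \geq V$ on $M_r$, where $V \in \C^\infty(M_r)$ satisfies
\[
P|V| \leq 1, \qquad b := \int_{M_r} (V - PV^2)\, d\mu > 0.
\]
Then $\mass_f(g) > 0$.
\end{lemma}

\begin{proof}
Take $\psi = \psi_\rho$ from Proposition \ref{prop:energy} with $\rho > r$, and let $c = \bar\psi(r)$. Lemma \ref{lem:absorb} gives $E_{M_r}(\psi) \geq bc^2$. Since $n \geq 3$ and $W \geq 0$ outside $M_r$, the Cauchy--Schwarz inequality gives
\[
(1-c)^2 \leq \int_r^\infty s^{1-n}\, ds \int_r^\rho \Big(\frac{d\bar\psi}{ds}\Big)^2 s^{n-1}\, ds \leq C \int_{M_\rho \setminus M_r} |\nabla\psi|^2 d\mu \leq C E_{M_\rho \setminus M_r}(\psi),
\]
with $C$ independent of $\rho$. Hence $E_{M_\rho}(\psi) \geq bc^2 + C^{-1}(1-c)^2 \geq \frac12\min(b,C^{-1})$. Now let $\rho \to \infty$.
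\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $W \geq 0$, then $E_{M_\rho} \geq 0$, so $\mass_f(g) \geq 0$ by Proposition \ref{prop:energy}. In view of \eqref{eq:W}, this proves (c) and the inequality in (a).

Suppose next that $R_f \geq 0$ and $\mass_f(g) = 0$. If $W$ were not identically zero on some $M_r$, then Lemma \ref{lem:strict} would apply with $V = tW$ for small $t > 0$, a contradiction. So $W \equiv 0$. As $W \geq \frac{1}{n-1}|\nabla f|^2$ and $f \to 0$ at infinity, we get $f \equiv 0$, and then $R \equiv 0$.

Assume that $\Ric \not\equiv 0$. Choose $r$ and a smooth $\eta \geq 0$, supported in the interior of $M_r$, such that $h := -\eta\,\Ric \not\equiv 0$. For small $t > 0$, the metrics $g_t = g + th$ are AE with zero mass, and they share a Poincar\'e constant $P$ on $M_r$. Their scalar curvatures $R_t$ vanish outside $M_r$, and on $M_r$
\[
R_t = t\big( \dv\dv h - \Delta \tr h - \langle \Ric, h \rangle \big) + \bigO(t^2).
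\]
The first two terms in parentheses integrate to zero. So for small $t > 0$ we have $P|R_t| \leq 1$ and
\[
\int_{M_r} (R_t - PR_t^2)\, d\vol_{g_t} = t\int_M \eta\,|\Ric|^2 d\vol_g + \bigO(t^2) > 0.
\]
Lemma \ref{lem:strict}, applied to $(M,g_t,0)$ with $V = R_t$, gives $\mass(g_t) > 0$, a contradiction. Thus $g$ is Ricci-flat. By \eqref{eq:g-decay} its asymptotic volume ratio is $1$, so $(M,g)$ is isometric to $(\R^n,\delta)$ by the equality case of the Bishop--Gromov inequality. Conversely, Euclidean space with $f \equiv 0$ has zero weighted mass. This proves (a).

For (b), setting $f \equiv 0$ in (a) gives Theorem \ref{thm:PMT}. For the other implication we follow \cite{LLS} and consider $\tilde g = e^{-\frac{2f}{n-1}}g = u^{\frac{4}{n-2}}g$, where $u = e^{-\kappa f/2}$. This metric is complete and satisfies \eqref{eq:g-decay}. By \eqref{eq:Lu} its scalar curvature is $u^{-\frac{4}{n-2}}W$, which is integrable, so $\tilde g$ is AE. From
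\[
\del_k \tilde g_{ij} = \del_k g_{ij} - \tfrac{2}{n-1}(\del_k f)\delta_{ij} + \bigO(|x|^{-2\tau-1})
\]
we get $\del_i\tilde g_{ij} - \del_j\tilde g_{ii} = U_j + \bigO(|x|^{-2\tau-1})$. Altogether,
\begin{equation} \label{eq:conformal}
R_{\tilde g} = e^{\frac{2f}{n-1}}W, \qquad \mass(\tilde g) = \mass_f(g).
\end{equation}
If $R_f \geq 0$, Theorem \ref{thm:PMT} therefore gives $\mass_f(g) \geq 0$. In the case of equality it makes $\tilde g$ Euclidean. Then $W \equiv 0$, so $f \equiv 0$ as before, and $g = \tilde g$. Hence Theorem \ref{thm:PMT} implies (a).
\end{proof}

\section{Smooth metric measure spaces and higher dimensions} \label{sec:applications}

We finish with two consequences of the argument in Section \ref{sec:PMT}.

\subsection{The mass of a smooth metric measure space}

\begin{proof}[Proof of Corollary \ref{cor:SMMS}]
By \eqref{eq:W},
\[
W = R^m_f + \varepsilon|\nabla f|^2, \qquad \varepsilon := \frac1m + \frac1{n-1}.
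\]
For $m \notin (1-n,0]$ we have $\varepsilon \geq 0$. So $W \geq 0$, and $\mass_f(g) \geq 0$ by Theorem \ref{thm:main}(c). By \eqref{eq:conformal} and Theorem \ref{thm:main}(a) applied to $(M,\tilde g,0)$, equality holds exactly when $\tilde g$ is Euclidean. In that case $W \equiv 0$. If also $m \neq 1-n$, then $\varepsilon > 0$, which forces $f \equiv 0$ and $g = \tilde g$.
\end{proof}

\begin{remark}
Take any nonzero $f \in \C^\infty_c(\R^n)$ and let $g = e^{\frac{2f}{n-1}}\delta$. Then $\tilde g = \delta$, so \eqref{eq:conformal} gives $R^{1-n}_f = W = 0$ and $\mass_f(g) = 0$. Thus zero mass does not force $f \equiv 0$ when $m = 1-n$. This agrees with the equality case found by McCormick \cite{McC}.
\end{remark}

\subsection{Higher dimensions}

The assumption that $n \leq 7$ or $M$ is spin was used only to invoke Theorem \ref{thm:torus} in Proposition \ref{prop:energy}. A recent preprint of Bi and Zhu \cite[Theorem A]{BZ} states that, in every dimension, a closed oriented manifold with a map of nonzero degree to $T^n$ has no metric of positive scalar curvature. With that result in place of Theorem \ref{thm:torus}, the proofs above give Theorem \ref{thm:main} and Corollary \ref{cor:SMMS} for all $n \geq 3$, without a spin assumption. A different route to all dimensions goes through \cite{BW} and \cite{McC}.

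\end{document}
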